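\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\newtheorem{Lemma}{Lemma}
\newcommand{\V}{\mathbb{V}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bk}{\mathbf{k}}

\title{\bf Spectral asymptotics for the multivariate Cram\'er--von Mises statistic:\\ an entropy formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For an arbitrary continuous distribution in $\mathbb{R}^d$, we express the leading spectral asymptotics of the limiting Cram\'er--von Mises statistic through a multi-parameter entropy of the copula. The eigenvalues behave as in the case of independent coordinates if and only if the copula has full information dimension. We also obtain a Weyl-type formula for the two-weight rectangular Hardy operator, and the corresponding small ball asymptotics.
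\end{abstract}

\section{Introduction}

Quadratic goodness-of-fit statistics are among the oldest sources of spectral problems for Gaussian random functions. Let $\mu$ be a probability measure on $\mathbb{R}^d$ with continuous distribution function $F$, and let $F_N$ be the empirical distribution function of a sample of size $N$. The {\it Cram\'er--von Mises statistic} $N\int (F_N-F)^2\,d\mu$ converges in law to
\begin{equation}\label{omega}
\omega_\mu^2=\int Z_\mu^2(x)\,d\mu(x)\stackrel{d}{=}\sum_{n=1}^\infty\lambda_n\xi_n^2 .
\end{equation}
Here $Z_\mu$ is the centered Gaussian field with covariance $F(x\wedge y)-F(x)F(y)$, the numbers $\lambda_1\ge\lambda_2\ge\dots$ are the eigenvalues of this kernel in $L_2(\mu)$, and $\xi_n$ are independent standard normal variables. For $d=1$ one has $\lambda_n=(\pi n)^{-2}$ for every $\mu$, see \cite{AD}. For $d\ge2$ the spectrum depends on $\mu$.

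The case of {\it independent coordinates} is well understood. Up to a perturbation of rank one, it is the case of the Brownian sheet, whose $L_2$-small ball asymptotics was found by Cs\'aki \cite{Cs}, see also \cite{Li}. A general theory for fields with covariance of {\it tensor product} type was built in \cite{KNN} and extended in \cite{Ra}. Further references are given in the survey \cite{NP}.

For dependent coordinates the covariance has no tensor structure. As far as we know, even the leading term of $\lambda_n$ has not been determined in this generality. The same can be said of the singular values of the {\it two-weight rectangular Hardy operator}, which underlies (\ref{omega}) and whose boundedness has been studied since \cite{Saw}. In dimension one the answer is classical. By Kre\u{\i}n's formula for the string \cite{Kr} and its extensions \cite{BS}, \cite{EEH}, the leading coefficient is the integral of the square root of the density, and the singular part of the mass distribution is invisible.
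\medskip

Here we treat every continuous $F$ in every dimension. We show that the sum $\lambda_1^{1/2}+\dots+\lambda_n^{1/2}$ is given, up to $o(\log^d n)$, by an explicit sum of products of Shannon entropies over dyadic rectangles. From this we derive a necessary and sufficient condition for $n^2\lambda_n/\log^{2d-2}n$ to converge, together with the value of the limit. The limit is the same for all absolutely continuous distributions. By analogy with Kre\u{\i}n's formula one might expect it to vanish for singular copulas, but this is false. For instance, for planar copulas of dimension $\alpha$ with independent identically distributed pairs of binary digits, the limit is $(2-2/\alpha)^2$ times the classical one.

Several tools in the proof have a history. Comparing entropies over many scales is a standard device of fractal geometry \cite{HS}, and our Lemma \ref{L:ind} is akin to the entropy decrement argument of \cite{Tao}. The logarithmic growth of the triangular truncation and its relation to the Hilbert matrix go back to \cite{KP}; for the constant $\frac1\pi$ see \cite{Ma}. We also use range trees \cite{Be}, perturbation determinants of Volterra operators \cite{GK}, and the closure argument of Birman and Solomyak \cite{BS}.
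\medskip

Section \ref{S:2} contains the definitions and the spectral results, which are proved in Sections \ref{S:3} and \ref{S:4}. In Section \ref{S:5} we pass to small ball probabilities and work out examples. The Appendix contains lemmas on triangular matrices and on determinants.
\medskip

We assume $d\ge2$ unless stated otherwise. Constants denoted by $C$, and those implied in $O(\cdot)$, depend only on $d$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $H$ for the Shannon entropy with natural logarithms. The symbol $\I_E$ denotes both the indicator of $E$ and the operator of multiplication by it. For vectors, $y<x$ means $y_j<x_j$ for all $j$. For a multi-index, $|\bk|=k_1+\dots+k_d$.

\section{The rectangular Hardy operator and the entropy of a copula}
\label{S:2}

For finite Borel measures $\mu,\nu$ on $\mathbb{R}^d$ we put
\begin{equation}\label{V}
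\V_{\mu,\nu}:L_2(\mu)\to L_2(\nu),\qquad (\V_{\mu,\nu}f)(x):=\int\limits_{y<x}f(y)\,d\mu(y),
\end{equation}
and $\V_\mu:=\V_{\mu,\mu}$. The singular values of a compact operator $\mathbb{A}$ are denoted by $s_1(\mathbb{A})\ge s_2(\mathbb{A})\ge\dots$, and ${\cal N}(t,\mathbb{A}):=\#\{n\mid s_n(\mathbb{A})>t^{-1}\}$. The covariance operator of $Z_\mu$ is $\V_\mu\V_\mu^*$ minus a nonnegative operator of rank at most one. Hence
\begin{equation}\label{interlace}
s_{n+1}^2(\V_\mu)\le\lambda_n\le s_n^2(\V_\mu).
\end{equation}

By a {\it copula} we mean a probability measure on $Q=[0,1)^d$ with uniform marginals. Applying to each coordinate its distribution function, we transform any probability measure with continuous (that is, non-atomic) marginals into its copula. This replaces $\V_\mu$ by a unitarily equivalent operator. An absolutely continuous measure is absolutely continuous with respect to the product of its marginals, so its copula has a density.

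Let $\mu$ be a copula. A {\it dyadic rectangle of shape} $\ell\in\mathbb{Z}_+^d$ is a product $R\subset Q$ of half-open dyadic intervals of lengths $2^{-\ell_1},\dots,2^{-\ell_d}$. If the bisection of the $j$-th side divides the mass of $R$ in the ratio $q:(1-q)$, we set
$$
h_j(R):=-q\log q-(1-q)\log(1-q).
$$
Rectangles of zero mass are omitted everywhere. The {\it entropy function} of $\mu$ is the following sum over dyadic rectangles of all shapes:
\begin{equation}\label{S}
{\cal S}(u):=\sum_{R:\ \mu(R)>e^{-u}}\mu(R)\,h_1(R)\cdots h_d(R).
\end{equation}
The sum is finite, since $\mu(R)$ does not exceed the shortest side of $R$.

\begin{Theorem}\label{T:1}
For every copula $\mu$, as $n\to\infty$,
\begin{equation}\label{main}
\sum_{k=1}^n s_k(\V_\mu)=\frac1{\pi^d}\,{\cal S}(\log n)+O\big(\log^{d-\frac16}n\cdot\log\log n\big).
\end{equation}
The estimate is uniform in $\mu$.
\end{Theorem}

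To describe individual singular values we introduce
$$
\sigma_n:=\frac1{\pi^d(d-1)!}\cdot\frac{\log^{d-1}n}{n},\qquad
\varkappa(\mu):=\lim_{u\to\infty}\frac{d!\,{\cal S}(u)}{u^d},
$$
where the limit need not exist. Let $H_r(\mu)$ be the entropy of the partition of $Q$ into dyadic cubes with side $2^{-r}$. We say that $\mu$ has {\it full information dimension} if $H_r(\mu)\sim dr\log2$ as $r\to\infty$.

\begin{Theorem}\label{T:2}
Let $\mu$ be a copula.
\begin{enumerate}
\item The limit of $s_n(\V_\mu)/\sigma_n$ exists if and only if $\varkappa(\mu)$ exists. In this case the two limits are equal and belong to $[0,1]$.
\item The relation $s_n(\V_\mu)\sim\sigma_n$ holds if and only if $\mu$ has full information dimension. In particular, it holds for every absolutely continuous $\mu$.
\end{enumerate}
\end{Theorem}

The case of two measures reduces to the case of one. Write $\mu=f^2\rho$ and $\nu=g^2\rho$, where $\rho=\mu+\nu$ and $f,g\ge0$. We call $\gamma:=fg\,\rho$ the {\it geometric mean} of $\mu$ and $\nu$.

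\begin{Theorem}\label{T:3}
Let $\mu,\nu$ be finite Borel measures on $\mathbb{R}^d$, and let $\mu$ have continuous marginals. Then the sequences $s_n(\V_{\mu,\nu})/\sigma_n$ and $s_n(\V_\gamma)/\sigma_n$ have the same upper limit and the same lower limit. In particular, if $\mu$ has a density $\mu'$, and $\nu'$ is the density of the absolutely continuous part of $\nu$, then
\begin{equation}\label{two}
\lim_{n\to\infty}\frac{s_n(\V_{\mu,\nu})}{\sigma_n}=\int\limits_{\mathbb{R}^d}\sqrt{\mu'(x)\,\nu'(x)}\,dx.
\end{equation}
\end{Theorem}

\begin{Remark}
\begin{enumerate}
\item By (\ref{interlace}), the ratio $\lambda_n/\sigma_n^2$ converges exactly when $\varkappa(\mu)$ exists, and its limit is $\varkappa^2(\mu)$. Already for $d=2$, every value in $[0,1]$ occurs, and so does divergence; see Section \ref{S:5}.
\item The sum (\ref{S}) is invariant under the reflections $x_j\mapsto1-x_j$. So the limit does not depend on the corner from which the distribution function is computed.
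\item If $\varkappa(\mu)=0$, we obtain only $s_n(\V_\mu)=o(\sigma_n)$. The true order of decay in this case is not studied here.
\end{enumerate}
\end{Remark}

\section{Proof of Theorem 1}
\label{S:3}

We cut the kernel of $\V=\V_\mu$ into blocks, each of which covers about $\log^{1/3}n$ consecutive dyadic scales in every variable. The left-hand side of (\ref{main}) is close to the trace norm of the sum of the heavy blocks. In most blocks the measure can be replaced by the product of its marginals. The block then becomes a tensor product of triangular matrices, whose trace norms are given by entropies. Finally, the blocks are almost orthogonal, so that their trace norms add up.

\subsection{The principal part}

Put
$$
L=\log n,\quad b=\lceil L^{1/3}\rceil,\quad B=2^b,\quad m=\lceil 3L/b\rceil,\quad {\cal R}=L^{d-\frac16}\log L .
$$
We take $n$ so large that $2db\le L/2$ and $mBe^{-b}\le1$. Note that $mb\le CL$.

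A {\it block of type} $\bk\in\mathbb{Z}_+^d$ is a dyadic rectangle of shape $b\bk$. It is {\it admissible} if all $k_j<m$. Every block with $\mu(R)>e^{-2L}$ is admissible, and the masses of all admissible blocks sum to $m^d$.

Cutting every side of a block $R$ into $B$ equal parts, we obtain cells $R_a$, $a\in[B]^d$, where $[B]=\{1,\dots,B\}$. Let $p_R(a)=\mu(R_a)/\mu(R)$, and let $\V_R$ be the operator in $L_2(\mu)$ with kernel
\begin{equation}\label{VR}
\sum_{a'<a}\I_{R_a}(x)\,\I_{R_{a'}}(y).
\end{equation}
In the orthonormal system formed by the normalized indicators of the cells, $\V_R$ has the matrix $\mu(R)T(p_R)$, where
\begin{equation}\label{Tp}
T(p):=\Big(\sqrt{p(a)p(a')}\;\I_{\{a'<a\}}\Big)_{a,a'} .
\end{equation}
A pair $y<x$ belongs to the support of exactly one kernel (\ref{VR}): its type is found by taking for $k_j$ the number of common initial $B$-adic digits of $x_j$ and $y_j$. Thus $\V=\sum_R\V_R$, and the summands are orthogonal in the Hilbert--Schmidt class.

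A dyadic rectangle $R'\subset R$ of shape $\ell$ is {\it attached} to the block $R$ of type $\bk$ if $bk_j\le\ell_j<b(k_j+1)$ for all $j$. Every dyadic rectangle is attached to exactly one block. We set
$$
{\cal S}[R]:=\sum_{R'\text{ attached to }R}\mu(R')\,h_1(R')\cdots h_d(R').
$$
The core of the proof is the following statement.

\begin{Lemma}\label{L:key}
For every family ${\cal B}$ of admissible blocks,
$$
\Big\|\sum_{R\in{\cal B}}\V_R\Big\|_1=\frac1{\pi^d}\sum_{R\in{\cal B}}{\cal S}[R]+O({\cal R}).
$$
\end{Lemma}

We first deduce the theorem from it. Let $u_\pm=L\pm db$. Denote by $\V(u)$ and ${\cal S}^*(u)$ the sums of $\V_R$ and of ${\cal S}[R]$ over the blocks with $\mu(R)>e^{-u}$. Then
$$
{\rm rank}\,\V(u_-)\le m^dB^de^{u_-}\le n .
$$
Since $\|\V_R\|_2\le\mu(R)$, we also have
$$
\|\V-\V(u_+)\|_2^2\le\sum_{\bk}\min\{e^{-u_+},B^{-\max k_j}\}\le Cm^de^{-u_+}\le C/n .
$$
The sum of the first $n$ singular values is a norm, majorized both by $\|\cdot\|_1$ and by $\sqrt n\,\|\cdot\|_2$. Therefore
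$$
\Big|\sum_{k\le n}s_k(\V)-\|\V(u_-)\|_1\Big|\le\|\V(u_+)-\V(u_-)\|_1+C .
$$
Lemma \ref{L:key} applies to both trace norms in this inequality. So it remains to check that
\begin{equation}\label{Sstar}
{\cal S}^*(u_\pm)={\cal S}(L)+O(bL^{d-1}).
\end{equation}

Fewer than $B^d$ rectangles are attached to a block $R$. Those with $\mu(R')\le e^{-db}\mu(R)$ contribute at most $m^dB^de^{-db}\le1$ to the sum over all admissible blocks. Hence
$$
{\cal S}(u_\pm)\le{\cal S}^*(u_\pm)\le{\cal S}(u_\pm+db)+1,
$$
and (\ref{Sstar}) follows from the estimate
\begin{equation}\label{Lip}
{\cal S}(u')-{\cal S}(u)\le CL^{d-1}(u'-u+\log L),\qquad L/2\le u<u'\le2L.
\end{equation}

To prove (\ref{Lip}), consider the dyadic rectangles with mass in $(e^{-u'},e^{-u}]$. Their shapes satisfy $\ell_j<3L$. For fixed $\ell_1,\dots,\ell_{d-1}$ they form trees under bisection of the last side, and the roots of these trees are disjoint. A tree with root $R_0$ has at most $3L+1$ generations, each with at most $e^{u'-u}$ vertices. By the chain rule, the sum of $\mu(R)h_d(R)$ over the tree equals $\mu(R_0)$ times the entropy of the partition of $R_0$ obtained by bisecting all vertices. This partition has at most $CLe^{u'-u}$ parts. Summing over the roots and over $\ell_1,\dots,\ell_{d-1}$, and using $h_j\le1$ for $j<d$, we get (\ref{Lip}).

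The rest of the section proves Lemma \ref{L:key}.

\subsection{Passage to product measures}

Let $p_R^1,\dots,p_R^d$ be the marginals of $p_R$, and put
$$
\widetilde p_R:=p_R^1\otimes\dots\otimes p_R^d,\qquad
\delta_R:=\big\|\sqrt{p_R}-\sqrt{\widetilde p_R}\,\big\|_{\ell_2}.
$$

\begin{Lemma}\label{L:ind}
The sum of $\mu(R)\delta_R$ over all admissible blocks is at most $Cm^dL^{-\frac16}$.
\end{Lemma}

\textbf{Proof.} The squared Hellinger distance does not exceed the relative entropy, so
$$
\delta_R^2\le\sum_{j=1}^dH(p_R^j)-H(p_R).
$$
Let $X$ have law $\mu$. Denote by $g_j(\bk)\in[0,\log B]$ the conditional entropy of the $(k_j+1)$-th $B$-adic digit of $X_j$, given the block of type $\bk$ containing $X$. If $e_1,\dots,e_d$ are the coordinate vectors, the chain rule gives
$$
\sum_{R\text{ of type }\bk}\mu(R)\delta_R^2\le\sum_{j=1}^d\big(g_j(\bk)-g_j(\bk+e_1+\dots+e_{j-1})\big).
$$
We sum over $\bk\in\{0,\dots,m-1\}^d$. For each $j$, all positive terms cancel except at most $dm^{d-1}$ of them. Thus $\sum\mu(R)\delta_R^2\le d^2bm^{d-1}$. By the Cauchy inequality,
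$$
\sum\mu(R)\delta_R\le dm^d\sqrt{b/m}\le Cm^dL^{-\frac16}.\eqno\square
$$

Put $K=\lceil L^{4d}\rceil$. Let $\Pi_R^j$ be the projection that Lemma \ref{L:proj} of the Appendix assigns to $p_R^j$ and $K$. We define
$$
\Pi_R:=\bigotimes_{j=1}^d\Pi_R^j,\qquad \widetilde T_R:=\Pi_R\,T(\widetilde p_R)\,\Pi_R,\qquad
\epsilon_R:=b^d\delta_R+b^{d-\frac12}\log L .
$$
By Lemma \ref{L:ind},
\begin{equation}\label{eps}
\sum_{R\text{ admissible}}\mu(R)\epsilon_R\le C{\cal R}.
\end{equation}

Inequality (\ref{gamma2}) of the Appendix gives $\|T(p_R)-T(\widetilde p_R)\|_1\le2b^d\delta_R$ and $\|T(p_R^j)\|_1\le b$. Since $T(\widetilde p_R)=\bigotimes_jT(p_R^j)$, Lemmas \ref{L:ent} and \ref{L:proj} yield
\begin{equation}\label{freeze}
\|T(p_R)-\widetilde T_R\|_1\le C\epsilon_R,\qquad
\|\widetilde T_R\|_1=\frac1{\pi^d}\prod_{j=1}^dH(p_R^j)+O(\epsilon_R).
\end{equation}

The entropy sum behaves in the same way:
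\begin{equation}\label{freezeS}
{\cal S}[R]=\mu(R)\Big(\prod_{j=1}^dH(p_R^j)+O(b^d\delta_R)\Big).
\end{equation}
Indeed, ${\cal S}[R]/\mu(R)=\Psi(p_R)$ depends only on $p_R$. For a product vector the sum factorizes, and the chain rule gives $\Psi(\widetilde p_R)=\prod_jH(p_R^j)$.

To compare the two values, write the term of $\Psi(p_R)$ corresponding to $R'$ as $\psi(w)$, where $w$ is the vector of square roots of the $p_R$-masses of the $2^d$ dyadic children of $R'$. The function $\psi$ is homogeneous of degree two. It is Lipschitz on the unit sphere, because there $h_j=-v^2\log v^2-v'^2\log v'^2$, where $v,v'$ are the norms of two complementary parts of $w$. So
$$
|\psi(w)-\psi(\widetilde w)|\le C|w-\widetilde w|\,(|w|+|\widetilde w|),
$$
where $\widetilde w$ is built from $\widetilde p_R$. For the rectangles $R'$ of one shape, $\sum|w|^2=\sum|\widetilde w|^2=1$. Also $\sum|w-\widetilde w|^2\le\delta_R^2$, since merging cells does not increase the Hellinger distance. There are $b^d$ shapes, and (\ref{freezeS}) follows by the Cauchy inequality.

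\subsection{Almost orthogonality of the blocks}

To accommodate cells of zero mass, we work in the space $L_2(\mu)\oplus L_2(Q,dx)$ and extend $\V_R$ by zero. Let $J_R$ be the isometry from $\ell_2([B]^d)$ into this space which sends the $a$-th basis vector to the normalized indicator of $R_a$. The indicator is taken in the first summand if $\mu(R_a)>0$, and in the second one otherwise. Then $\V_R=\mu(R)J_RT(p_R)J_R^*$. We set
$$
\mathbb{A}_\bk:=\sum\mu(R)J_R\widetilde T_RJ_R^*,\qquad P_\bk:=\sum J_R\Pi_RJ_R^*,
$$
where the sums run over the blocks $R\in{\cal B}$ of type $\bk$. These blocks are disjoint. Hence $P_\bk$ is an orthogonal projection, $\mathbb{A}_\bk=P_\bk\mathbb{A}_\bk P_\bk$, and
$$
\|\mathbb{A}_\bk\|_1=\sum\mu(R)\|\widetilde T_R\|_1\le b^d .
$$
In view of (\ref{eps})--(\ref{freezeS}), Lemma \ref{L:key} reduces to the relation
\begin{equation}\label{add}
\Big\|\sum_\bk\mathbb{A}_\bk\Big\|_1=\sum_\bk\|\mathbb{A}_\bk\|_1+O(1).
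\end{equation}
Only the lower bound needs a proof.

We order the types lexicographically. Let $R'$ be a block of type $\bk'\succ\bk$. Then $k'_j>k_j$ for some $j$, so $R'$ lies in a slab $\Sigma=\{x_j\in I\}$, where $I$ is a $B$-adic interval of length $B^{-k_j-1}$. For a block $R$ of type $\bk$, the operator $J_R^*\I_\Sigma J_R$ is either zero or the coordinate projection onto a set $\{a_j={\rm const}\}$. Therefore $\|\Pi_RJ_R^*\I_\Sigma J_R\Pi_R\|$ does not exceed a diagonal entry of $\Pi_R^j$, and Lemma \ref{L:proj} gives
$$
\|P_\bk\I_{R'}\|^2\le\|P_\bk\I_\Sigma P_\bk\|\le2/K .
$$
Since $J_{R'}=\I_{R'}J_{R'}$, summation over $R'$ shows that
\begin{equation}\label{overlap}
\|P_\bk\mathbb{A}_{\bk'}\|_1+\|\mathbb{A}_{\bk'}P_\bk\|_1\le Cb^dK^{-\frac12},\qquad\bk'\succ\bk .
\end{equation}

Let $\mathbb{Y}=\sum_{\bk'\succ\bk}\mathbb{A}_{\bk'}$ and $\mathbb{Y}'=(1-P_\bk)\mathbb{Y}(1-P_\bk)$. Then
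$\|\mathbb{A}_\bk+\mathbb{Y}'\|_1=\|\mathbb{A}_\bk\|_1+\|\mathbb{Y}'\|_1$, while (\ref{overlap}) gives $\|\mathbb{Y}-\mathbb{Y}'\|_1\le Cm^db^dK^{-\frac12}$. Consequently,
$$
\|\mathbb{A}_\bk+\mathbb{Y}\|_1\ge\|\mathbb{A}_\bk\|_1+\|\mathbb{Y}\|_1-Cm^db^dK^{-\frac12}.
$$
We apply this to the $m^d$ types in increasing order. The total loss is at most $Cm^{2d}b^dK^{-\frac12}\le C$. This proves (\ref{add}), and with it Lemma \ref{L:key} and Theorem \ref{T:1}.
\hfill$\square$

\section{Proofs of Theorems 2 and 3}
\label{S:4}

For a general operator, logarithmic asymptotics of partial sums does not determine the asymptotics of the singular values. In our case the Volterra structure supplies a Tauberian condition for the function
$$
D(t,\mathbb{A}):=\log\det(1+t^2\mathbb{A}^*\mathbb{A})=\sum_k\log\big(1+t^2s_k^2(\mathbb{A})\big).
$$
We begin with estimates that are uniform in the measure.

\subsection{A decomposition adapted to the measure}
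\label{SS:tree}

Let $\mu$ be a copula, and let now $B=2^b$ be a fixed number. The quantiles of orders $lB^{-k}$ of a non-atomic measure on $[0,1)$ define $B^k$ intervals of equal mass. We call them the intervals of generation $k$.

Given $\bk\in\mathbb{Z}_+^d$, take the intervals $I_1$ of generation $k_1$ for the first marginal of $\mu$. For each $I_1$, take the intervals $I_2$ of generation $k_2$ for the second marginal of the restriction of $\mu$ to $\{x_1\in I_1\}$. Then restrict $\mu$ to $\{x_1\in I_1,\,x_2\in I_2\}$, and so on. This is the range tree of $\mu$. It gives a partition ${\cal P}_\bk$ of $Q$ into $B^{|\bk|}$ boxes $R=I_1\times\dots\times I_d$ of equal mass.

Each side $I_j$ consists of $B$ intervals of the next generation. So the cells $R_a$, the vector $p_R$ and the operator $\V_R$ can be defined as in (\ref{VR}). Put $\mathbb{U}_\bk=\sum_{R\in{\cal P}_\bk}\V_R$. Almost every pair $y<x$ belongs to the support of exactly one of these kernels: $k_1$ is the last generation which does not separate $x_1$ from $y_1$, then $k_2$ is found in the same way, and so on. Thus
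\begin{equation}\label{U}
\V=\sum_\bk\mathbb{U}_\bk,\qquad\|\mathbb{U}_\bk\|_2^2\le B^{-|\bk|},
\end{equation}
and the summands are orthogonal in the Hilbert--Schmidt class.

For $B=2$ we have ${\rm rank}\,\mathbb{U}_\bk\le2^{|\bk|}$. By part 2 of Lemma \ref{L:D}, for every ${\cal I}\subset\mathbb{Z}_+^d$,
\begin{equation}\label{DI}
D\Big(t,\sum_{\bk\in{\cal I}}\mathbb{U}_\bk\Big)\le\sum_{\bk\in{\cal I}}2^{|\bk|}\log\big(1+t^24^{-|\bk|}\big)\le Ct\sum_{\bk\in{\cal I}}2^{-\frac12\left||\bk|-\log_2t\right|}.
\end{equation}
In particular,
\begin{equation}\label{Dall}
{\cal N}(t,\V)\log2\le D(t,\V)\le Ct\log^{d-1}t,\qquad t\ge2 .
\end{equation}

It follows that, for all finite measures $\mu,\nu$ with continuous marginals,
\begin{equation}\label{univ}
s_n(\V_{\mu,\nu})\le C\sqrt{\mu(\mathbb{R}^d)\,\nu(\mathbb{R}^d)}\ \frac{\log^{d-1}(n+1)}n .
\end{equation}
Indeed, by homogeneity we may assume that both masses are $1$. Then $\mu$ and $\nu$ have densities at most $2$ with respect to $\rho=\frac12(\mu+\nu)$. Hence $s_n(\V_{\mu,\nu})\le2s_n(\V_\rho)$, and (\ref{Dall}) applies to the copula of $\rho$. This proof of (\ref{univ}) is valid for $d=1$ as well.

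\subsection{From partial sums to singular values}

If $s_n(\V)/\sigma_n$ converges, then by summation and Theorem \ref{T:1} the limit $\varkappa(\mu)$ exists and has the same value. Conversely, assume that $\varkappa=\varkappa(\mu)$ exists, and put
$$
G(u):=e^{-u}D(e^u,\V),\qquad c:=\frac{\varkappa}{\pi^{d-1}(d-1)!}.
$$

First we find the integral of $G$. Let $\chi(x)=\int_0^x\tau^{-2}\log(1+\tau^2)\,d\tau$. Then $\chi(x)\le\min\{x,\pi\}$ and $\pi-\chi(x)\le Cx^{-\frac12}$. For $t=e^u$ and $s_k=s_k(\V)$ we have
$$
\int\limits_0^uG(v)\,dv=\sum_ks_k\,\chi(ts_k)+O(1).
$$
By (\ref{univ}), for large $u$,
$$
\sum_{k\le t}s_k\big(\pi-\chi(ts_k)\big)\le Cu^{\frac{d-1}2},\qquad
\sum_{k>t}s_k\min\{ts_k,\pi\}\le Cu^{d-1}\log u
$$
(the second sum is split at $k=tu^{2d}$). Now Theorem \ref{T:1} gives
\begin{equation}\label{intG}
\int\limits_0^uG(v)\,dv=\pi\sum_{k\le t}s_k+o(u^d)=\frac cd\,u^d+o(u^d).
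\end{equation}

Next we claim that, for $0<\epsilon<\frac12$ and $u\ge u_0(\epsilon)$,
\begin{equation}\label{taub}
G(u')\le G(u)+C\sqrt\epsilon\,u^{d-1},\qquad u\le u'\le(1+\epsilon)u .
\end{equation}
Take $B=2$ and $M=\lfloor(1-\epsilon)u/\log2\rfloor$. Let $\mathbb{A}$ be the sum of $\mathbb{U}_\bk$ over all $\bk$ with $k_1+\dots+k_{d-1}\le M$. The number of remaining indices with $|\bk|=l$ is at most $(l-M)_+(l+1)^{d-2}$. So (\ref{DI}) gives
$$
D(t,\V-\mathbb{A})\le C\epsilon\,tu^{d-1},\qquad e^u\le t\le e^{(1+\epsilon)u}.
$$
By (\ref{Dall}) and part 1 of Lemma \ref{L:D}, for these $t$ we get
\begin{equation}\label{DA}
|D(t,\V)-D(t,\mathbb{A})|\le C\sqrt\epsilon\,tu^{d-1}.
\end{equation}

Summation over $k_d$ shows that the kernel of $\mathbb{A}$ is $\Gamma(x,y)\I_{\{y_d<x_d\}}$, where $\Gamma$ is the indicator of a disjoint union of at most $r=(M+1)^{d-1}2^M$ sets of the form $E\times E'$. For large $u$ we have $r\le e^{(1-\epsilon/2)u}$. Lemma \ref{L:mono} with $t=e^u$ and $t'=e^{u'}$, combined with (\ref{Dall}) and (\ref{DA}), proves (\ref{taub}).

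We now compare $G(u)$ with the mean values of $G$ over $[u,(1+\epsilon)u]$ and over $[u/(1+\epsilon),u]$. These are known from (\ref{intG}). Using (\ref{taub}) and letting $\epsilon\to0$, we obtain $G(u)=(c+o(1))u^{d-1}$. In other words,
$$
D(t,\V)=2t^2\int\limits_0^\infty\frac{{\cal N}(\tau,\V)\,d\tau}{\tau\,(t^2+\tau^2)}=(c+o(1))\,t\log^{d-1}t .
$$

If $c=0$, the first inequality in (\ref{Dall}) gives $s_n=o(\sigma_n)$. For $c>0$ we use Karamata's theorem for the Stieltjes transform \cite[Theorem 1.7.4]{BGT}: if $U$ is nondecreasing, $U(0)=0$, $\varphi$ is slowly varying and $\int_0^\infty(x+y)^{-1}dU(y)\sim x^{-\frac12}\varphi(x)$ as $x\to\infty$, then $U(x)\sim\frac2\pi x^{\frac12}\varphi(x)$. With $x=t^2$ and $y=\tau^2$ it yields
$$
\int\limits_0^t{\cal N}(\tau,\V)\,\frac{d\tau}\tau\sim\frac c\pi\,t\log^{d-1}t .
$$
Since ${\cal N}$ is monotone, ${\cal N}(t,\V)\sim\frac c\pi\,t\log^{d-1}t$. This means that $s_n\sim\varkappa\sigma_n$.

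\subsection{The maximal value of the coefficient}
\label{SS:max}

To complete the proof of Theorem \ref{T:2}, we show that full information dimension implies $\varkappa=1$, and that otherwise $\varkappa$, if it exists, is less than $1$.

Let $X$ have law $\mu$, let $R_\ell$ be the dyadic rectangle of shape $\ell$ containing $X$, and put $\phi_\ell=-\log\mu(R_\ell)$. Then
\begin{equation}\label{SE}
{\cal S}(u)=\sum_{\ell\in\{0,\dots,r-1\}^d}\mathbb{E}\Big[\I_{\{\phi_\ell<u\}}\prod_{j=1}^dh_j(R_\ell)\Big],\qquad r=\lceil u/\log2\rceil .
\end{equation}
The entropy defect $\Delta(\ell):=|\ell|\log2-\mathbb{E}\phi_\ell$ satisfies
$$
\Delta(0)=0,\qquad\Delta(\ell+e_j)-\Delta(\ell)=\mathbb{E}\big(\log2-h_j(R_\ell)\big)\ge0 .
$$
Full information dimension means that $\Delta_r:=\Delta(r,\dots,r)=o(r)$. For the shapes in (\ref{SE}) we have
$$
\sum_\ell\mathbb{E}\big(\log2-h_j(R_\ell)\big)\le r^{d-1}\Delta_r,\qquad
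\mathbb{E}\big|\phi_\ell-|\ell|\log2\big|\le\Delta_r+2 .
$$
The second inequality holds because $\mathbb{E}\exp(\phi_\ell-|\ell|\log2)\le1$. Therefore $\Delta_r=o(r)$ implies
$$
{\cal S}(u)=(\log2)^d\,\#\{\ell\mid|\ell|\log2<u\}+o(u^d)=\frac{u^d}{d!}+o(u^d),
$$
that is, $\varkappa=1$.

If $\mu$ has a density, let $f_r$ be its average over the dyadic cubes with side $2^{-r}$. Then $\Delta_r=\mathbb{E}\log f_r(X)$, $f_r\le2^{dr}$, and $f_r(X)$ has a finite limit almost surely. Bounded convergence applied to $r^{-1}\log_+f_r(X)$ gives $\Delta_r=o(r)$.
\medskip

Now suppose that $\varkappa$ exists and $\limsup\Delta_r/r>0$. Consider, for each $j$, the mutual information between the first $r$ binary digits of $X_j$ and the first $r$ binary digits of all other coordinates. These $d$ quantities are nondecreasing in $r$, and their sum is at least $\Delta_r$. So, after renumbering the coordinates, we find $\theta>0$ with the following property. For every $B=2^b$ there are infinitely many $r$ such that
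\begin{equation}\label{theta}
H(\eta_0,\dots,\eta_{r-1}\mid Y_r)\le(1-\theta)\,r\log B .
\end{equation}
Here $\eta_0,\eta_1,\dots$ are the $B$-adic digits of $X_1$, and $Y_r$ consists of the first $r$ $B$-adic digits of $X_2,\dots,X_d$.

Fix $B$, take such an $r$, and put $M=3dr$ and $n=\lfloor B^MM^{-d}\rfloor$. By (\ref{U}), the sum of $\mathbb{U}_\bk$ over $|\bk|>M$ has Hilbert--Schmidt norm at most $Cn^{-\frac12}$. The first marginal of $\mu$ is uniform, so its generations consist of the usual $B$-adic intervals. Part 1 of Lemma \ref{L:ent} therefore gives
\begin{equation}\label{upper}
\sum_{k\le n}s_k(\V)\le C+\frac{(\log B+C)^{d-1}}{\pi^d}\sum_{|\bk|\le M}\big(H(\eta_{k_1}\mid{\cal P}_\bk)+C\big).
\end{equation}

Consider the $r^d$ indices with $k_1<r$ and $2r\le k_j<3r$ for $j\ge2$. In each family of $B^{k_j}$ intervals $I_j$, at most $B^r$ contain a multiple of $B^{-r}$ in their interior. Hence the boxes of ${\cal P}_\bk$ on which $Y_r$ is not almost surely constant have total mass at most $dB^{-r}$. It follows that $H(Y_r\mid{\cal P}_\bk)\le d^2B^{-r}r\log B\le C$, and
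$$
H(\eta_{k_1}\mid{\cal P}_\bk)\le H(\eta_{k_1}\mid\eta_0,\dots,\eta_{k_1-1},Y_r)+C .
$$
By the chain rule and (\ref{theta}), the sum of these $r^d$ entropies is at most $r^d((1-\theta)\log B+C)$. All other entropies in (\ref{upper}) are at most $\log B$.

As $r\to\infty$, the number of terms in (\ref{upper}) is equivalent to $M^d/d!$, and $\log n\sim M\log B$. Comparing (\ref{upper}) with Theorem \ref{T:1}, we obtain
$$
\varkappa\le\Big(1+\frac C{\log B}\Big)^{d-1}\Big(1+\frac C{\log B}-\frac{\theta\,d!}{(3d)^d}\Big).
$$
For large $B$ the right-hand side is less than $1$. Theorem \ref{T:2} is proved.
\hfill$\square$

\subsection{Two measures}

We may assume that $\rho=\mu+\nu$ has continuous marginals. To see this, let $F_j$ be the marginal distribution functions of $\rho$, and put
$$
\Theta_j(x,z)=(1-z_j)F_j(x_j-0)+z_jF_j(x_j),\qquad z\in[0,1]^d .
$$
Replace $\mu$ and $\nu$ by the images of $\mu\otimes dz$ and $\nu\otimes dz$ under $\Theta$. The new measure $\rho$ has uniform marginals. Almost everywhere, $x$ is determined by $\Theta(x,z)$, so the new geometric mean is the image of $\gamma\otimes dz$. The ties $x_j=y_j$ have measure zero for $\nu\otimes\mu$ and for $\gamma\otimes\gamma$, so the order relation is preserved almost everywhere. Thus the nonzero singular values of $\V_{\mu,\nu}$ and of $\V_\gamma$ do not change.

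Put $\Lambda(\mathbb{A})=\limsup s_n(\mathbb{A})/\sigma_n$. The Ky Fan inequality $s_{k+l-1}(\mathbb{A}+\mathbb{B})\le s_k(\mathbb{A})+s_l(\mathbb{B})$ shows that $\Lambda(\mathbb{A}+\mathbb{B})\le2\Lambda(\mathbb{A})+2\Lambda(\mathbb{B})$. It also shows that adding an operator with $\Lambda=0$ changes neither the upper nor the lower limit of $s_n/\sigma_n$.

The operators $\V_{\mu,\nu}$ and $\V_\gamma$ have the same nonzero singular values as $g\V_\rho f$ and $w\V_\rho w$, where $w=\sqrt{fg}$. So it suffices to prove that
\begin{equation}\label{zero}
\Lambda(g\V_\rho f-w\V_\rho w)=0
\end{equation}
for all nonnegative $f,g\in L_2(\rho)$.

Estimate (\ref{univ}) gives $\Lambda(g_1\V_\rho f_1)\le C\|f_1\|_{L_2(\rho)}\|g_1\|_{L_2(\rho)}$ for arbitrary $f_1,g_1$. Moreover, $w$ depends continuously on $f$ and $g$ in $L_2(\rho)$. Hence we may assume that $f$ and $g$ are constant on the cells of a finite product grid.

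In this case the diagonal terms in (\ref{zero}) cancel. What remains is a finite linear combination of the operators $\I_E\V_\rho\I_{E'}$ with distinct cells $E,E'$. For at least one $j$, the inequality $y_j<x_j$ either holds on the whole of $E\times E'$ or fails on the whole of it. So each such operator is zero or has the nonzero singular values of an operator (\ref{V}) in dimension $d-1$. By (\ref{univ}) these are $o(\sigma_n)$, and (\ref{zero}) follows.

Finally, if $\mu$ has a density, then $d\gamma=\sqrt{\mu'\nu'}\,dx$. For $\gamma=0$ formula (\ref{two}) is immediate. Otherwise it follows from part 2 of Theorem \ref{T:2}, applied to the copula of $\gamma/\gamma(\mathbb{R}^d)$. Theorem \ref{T:3} is proved.
\hfill$\square$

\section{Small ball asymptotics and examples}
\label{S:5}

Let $W$ be the Brownian sheet on $[0,1]^d$. The eigenvalues of its covariance operator are equivalent to $\sigma_n^2$, and by \cite{Cs}, as $\varepsilon\to0$,
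$$
\log\mathbb{P}\{\|W\|_{L_2}\le\varepsilon\}\sim-\,\mathfrak{C}_d\,\varepsilon^{-2}\log^{2d-2}\frac1\varepsilon,\qquad
\mathfrak{C}_d=\frac18\Big(\frac{2^{d-1}}{\pi^{d-1}(d-1)!}\Big)^2 .
$$
For eigenvalues that vary regularly with index less than $-1$, the logarithmic small ball asymptotics is preserved when the eigenvalues are replaced by an equivalent sequence, see \cite[Theorem 4.2]{KNN} and \cite{Naz}. Hence eigenvalues equivalent to $c^2\sigma_n^2$, $c>0$, lead to the same formula with $c^2\mathfrak{C}_d$ in place of $\mathfrak{C}_d$.

The covariance operator of $W$ in $L_2(\nu)$ is $\V_{\mu,\nu}\V_{\mu,\nu}^*$, where $\mu$ is the Lebesgue measure on the cube. Theorems \ref{T:2} and \ref{T:3} therefore give the following result.

\begin{Theorem}\label{T:4}
\begin{enumerate}
\item Let $\mu$ be a probability measure with continuous marginals. Suppose that for its copula the coefficient $\varkappa$ exists and is positive. Then, as $\varepsilon\to0$,
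$$
\log\mathbb{P}\{\omega_\mu^2\le\varepsilon^2\}\sim-\,\varkappa^2\,\mathfrak{C}_d\,\varepsilon^{-2}\log^{2d-2}\frac1\varepsilon .
$$
For every absolutely continuous $\mu$ this holds with $\varkappa=1$.
\item Let $\nu$ be a finite Borel measure on $[0,1]^d$ whose absolutely continuous part $\nu'(x)\,dx$ is nonzero. Then, as $\varepsilon\to0$,
$$
\log\mathbb{P}\{\|W\|_{L_2(\nu)}\le\varepsilon\}\sim-\Big(\int\sqrt{\nu'(x)}\,dx\Big)^2\mathfrak{C}_d\,\varepsilon^{-2}\log^{2d-2}\frac1\varepsilon .
$$
\end{enumerate}
\end{Theorem}

The examples below show what can happen when the copula is not absolutely continuous.
\medskip

{\bf Example 1}. Let $X=\sum_{k\ge1}2^{-k}\zeta_k$, where $\zeta_k$ are independent copies of a random vector $\zeta\in\{0,1\}^d$ whose coordinates are fair bits. The law of $X$ is a self-similar copula. For a permutation $\tau$ of $\{1,\dots,d\}$, let $H_j^\tau$ be the joint entropy of the coordinates $\tau(1),\dots,\tau(j)$ of $\zeta$, with $H_0^\tau=0$. Then
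\begin{equation}\label{ss}
\varkappa=\sum_\tau\prod_{j=2}^d\Big(1-\frac{H_{j-1}^\tau}{H_j^\tau}\Big).
\end{equation}

Indeed, the shapes with two equal coordinates contribute $O(u^{d-1})$ to (\ref{SE}). Let $\ell_{\tau(1)}>\dots>\ell_{\tau(d)}$, and put $\ell_{\tau(d+1)}=0$. The variable $h_{\tau(j)}(R_\ell)$ depends only on $\zeta_k$ with $k=\ell_{\tau(j)}+1$, and its mean is $H_j^\tau-H_{j-1}^\tau$. In particular, these $d$ variables are independent. Further, $\phi_\ell$ is a sum of independent bounded variables, and
$$
\mathbb{E}\phi_\ell=\sum_j(\ell_{\tau(j)}-\ell_{\tau(j+1)})H_j^\tau .
$$
By the Chebyshev inequality, replacing $\phi_\ell$ by its mean changes (\ref{SE}) by $o(u^d)$. The number of shapes with the given ordering and with $\mathbb{E}\phi_\ell<u$ is equivalent to $u^d/(d!\,H_1^\tau\cdots H_d^\tau)$. This gives (\ref{ss}).

For $d=2$ the dimension $\alpha=H(\zeta)/\log2$ of the copula can be any number in $[1,2]$, and (\ref{ss}) becomes
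$$
\varkappa=2-\frac2\alpha .
$$
For $1<\alpha<2$ the copula is purely singular, and yet
$$
\lambda_n\sim\Big(2-\frac2\alpha\Big)^2\,\frac{\log^2n}{\pi^4n^2}.
$$

{\bf Example 2}. Let $d=2$ and $\mu=\mu_1+\mu_2$, where $\mu_1$ is absolutely continuous and $\mu_2$ is carried by the graph of a strictly increasing function. The Marshall--Olkin copulas have this form. With respect to the decomposition $L_2(\mu_1)\oplus L_2(\mu_2)$, the off-diagonal blocks of $\V_\mu$ are negligible by Theorem \ref{T:3}. The block $\V_{\mu_2}$ is equivalent to an operator (\ref{V}) in dimension one and is negligible by (\ref{univ}). Hence $\varkappa=\mu_1(Q)$. In this case the singular part is invisible, as in Kre\u{\i}n's formula.
\medskip

{\bf Example 3}. Let $d=2$, and let the digit pairs $\zeta_k$ of Example 1 be independent but not identically distributed. For $l!<k\le(l+1)!$, let the two bits of $\zeta_k$ be independent if $l$ is odd and equal if $l$ is even. Take $u=l!\sqrt l$ in (\ref{SE}).

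For odd $l\to\infty$ we have $\Delta_r\le l!=o(r)$, and the computation in Section \ref{SS:max} gives ${\cal S}(u)\sim u^2/2$. For even $l\to\infty$, all terms with $\ell_1\ne\ell_2$ and $\ell_1,\ell_2\ge l!$ vanish, so ${\cal S}(u)=o(u^2)$. By Theorem \ref{T:2}, the sequence $n^2\lambda_n/\log^2n$ has no limit.

\section{Appendix}

\subsection{Trace norms of triangular matrices}

In this subsection $d\ge1$, $B=2^b$ with $b\ge1$, and $T(p)$ is given by (\ref{Tp}). For $v,w\in\ell_2([B]^d)$ we have
\begin{equation}\label{gamma2}
\Big\|\big(v(a)w(a')\I_{\{a'<a\}}\big)_{a,a'}\Big\|_1\le b^d\,\|v\|_{\ell_2}\|w\|_{\ell_2}.
\end{equation}
To see this, classify the pairs $a'<a$ according to the first binary digit in which $a_j-1$ and $a_j'-1$ differ, $j=1,\dots,d$. Each of the $b^d$ classes is a union of products $E\times E'$ in which the sets $E$ are disjoint and the sets $E'$ are disjoint. By the Cauchy inequality, a class contributes at most $\|v\|_{\ell_2}\|w\|_{\ell_2}$.

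\begin{Lemma}\label{L:ent}
Let $p$ be a probability vector on $[B]^d$ with first marginal $p^1$.
\begin{enumerate}
\item We have $\|T(p)\|_1\le\pi^{-d}\,(H(p^1)+C)(\log B+C)^{d-1}$.
\item If $d=1$, then $\|T(p)\|_1\ge H(p)/\pi$. Hence $\|T(p)\|_1=H(p)/\pi+O(1)$.
\end{enumerate}
\end{Lemma}

\textbf{Proof.} 1. Let $q$ be a probability vector on $[B]$, from which we omit the zero entries. Cut $(0,1)$ into consecutive intervals $I_a$ of lengths $q(a)$. In $L_2((0,1)^2)$,
$$
{\rm sign}(x-y)=\sum_\omega\frac2{i\omega}\,e^{i\omega(x-y)},
$$
where $\omega$ runs over the odd multiples of $\pi$. Let $v_\omega(a)$ be the mean value of $e^{i\omega x}$ over $I_a$. Averaging over $I_a\times I_{a'}$ gives
$$
\I_{\{a'<a\}}=\frac12-\frac12\,\I_{\{a=a'\}}+\sum_\omega\frac1{i\omega}\,v_\omega(a)\overline{v_\omega(a')} .
$$
Since $|v_\omega(a)|\le\min\{1,\,2/(|\omega|q(a))\}$, this is a representation of the form
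$$
\I_{\{a'<a\}}=\sum_lc_l\,v_l(a)\overline{v_l(a')},\qquad
\sum_l|c_l|\,|v_l(a)|^2\le\frac1\pi\Big(\log\frac1{q(a)}+C\Big).
$$
We multiply such representations, taking $q=p^1$ in the first variable and the uniform vector in the others. This expands $T(p)$ into matrices of rank one. The sum of their trace norms is at most
$$
\frac1{\pi^d}\sum_ap(a)\Big(\log\frac1{p^1(a_1)}+C\Big)(\log B+C)^{d-1},
$$
as required.

2. Take $q=p$. The matrix $T(p)$ has the same nonzero singular values as the operator in $L_2(\mathbb{R})$ with kernel $\sum_{a'<a}\I_{I_a}(x)\I_{I_{a'}}(y)$. We pair this operator with the Hilbert transform, which is unitary. Writing $x_a=p(1)+\dots+p(a)$, we get
$$
\pi\|T(p)\|_1\ge\sum_a\int\limits_{x_{a-1}}^{x_a}\int\limits_0^{x_{a-1}}\frac{dy\,dx}{x-y}
=\sum_a\big(x_a\log x_a-x_{a-1}\log x_{a-1}-p(a)\log p(a)\big).
$$
The last sum equals $H(p)$.
\hfill$\square$

\begin{Lemma}\label{L:proj}
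Let $p$ be a probability vector on $[B]$, and let $K\ge2$ be an integer. There is an orthogonal projection $\Pi$ in $\ell_2([B])$ whose diagonal entries do not exceed $2/K$ and for which
$$
\|T(p)-\Pi\,T(p)\,\Pi\|_1\le C\sqrt b\,\log K .
$$
\end{Lemma}

\textbf{Proof.} We distribute the indices with $p(a)>B^{-2}$ among the classes
$$
E_l=\{a\mid2^{-l-1}<p(a)\le2^{-l}\},\qquad0\le l<2b .
$$
Going through a class in increasing order, we cut it into complete groups of $K$ elements and at most one incomplete group. Let $\Pi$ be the projection onto the span of the vectors $\sqrt p\,\I_G$, where $G$ runs over the complete groups. Its nonzero diagonal entries are $p(a)/p(G)\le2/K$.

Write $T=T(p)$. For a group $G$ and a set $S\subset[B]$, the nonzero columns of $\I_GT\I_S$ fall into at most $K$ families of proportional vectors, according to the position of $a'$ relative to the elements of $G$. Merging each family into one column, we obtain a matrix of the form (\ref{gamma2}) and of size at most $K+1$. Hence
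\begin{equation}\label{group}
\|\I_GT\I_S\|_1\le C\log K\,\sqrt{p(G)p(S)} .
\end{equation}

Let $G$ be complete, and put $S_G=\{a'\mid\min G\le a'<\max G\}$. The columns of $\I_GT$ with $a'\notin S_G$ are multiples of $\sqrt p\,\I_G$. Therefore $(1-\Pi)\I_GT=(1-\Pi)\I_GT\I_{S_G}$. Within one class the sets $S_G$ are disjoint. For the incomplete group we use (\ref{group}) with $S=[B]$. By the Cauchy inequality,
$$
\|(1-\Pi)\I_{E_l}T\|_1\le C\log K\,\sqrt{p(E_l)},\qquad\sum_l\sqrt{p(E_l)}\le\sqrt{2b}.
$$

The indices outside all classes have total mass at most $B^{-1}$. By (\ref{gamma2}), their rows contribute at most $bB^{-\frac12}\le C$. Thus $\|(1-\Pi)T\|_1\le C\sqrt b\,\log K$. Exchanging the roles of rows and columns, we get the same bound for $T(1-\Pi)$. It remains to write $T-\Pi T\Pi=(1-\Pi)T+\Pi T(1-\Pi)$.
\hfill$\square$

\subsection{Estimates for determinants}

\begin{Lemma}\label{L:D}
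All operators below belong to the Hilbert--Schmidt class.
\begin{enumerate}
\item We have $D(t,\mathbb{A}+\mathbb{B})^{\frac12}\le D(t,\mathbb{A})^{\frac12}+D(t,\mathbb{B})^{\frac12}$.
\item Let $\mathbb{A}_l$ be pairwise orthogonal in this class, with ${\rm rank}\,\mathbb{A}_l\le r_l$ and $\|\mathbb{A}_l\|_2^2\le r_l\beta_l^2$, where $r_l\in\mathbb{N}$, $\beta_l>0$ and $\sum r_l\beta_l^2<\infty$. Then
$$
D\Big(t,\sum_l\mathbb{A}_l\Big)\le\sum_lr_l\log(1+t^2\beta_l^2).
$$
\end{enumerate}
\end{Lemma}

\textbf{Proof.} By Schmidt's approximation theorem,
$$
\Phi(t,\mathbb{A}):=\sum_k\min\{1,t^2s_k^2(\mathbb{A})\}=\min_{\mathbb{X}}\big({\rm rank}\,\mathbb{X}+t^2\|\mathbb{A}-\mathbb{X}\|_2^2\big).
$$
Adding the minimizers for $\mathbb{A}$ and $\mathbb{B}$, we see that $\Phi^{\frac12}$ is subadditive. In the setting of part 2, the choice $\mathbb{X}=\sum_{t\beta_l>1}\mathbb{A}_l$ gives $\Phi(t,\sum\mathbb{A}_l)\le\sum r_l\min\{1,t^2\beta_l^2\}$. Both statements now follow from the identity
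$$
\log(1+x)=\int\limits_0^\infty\min\Big\{1,\frac xy\Big\}\,\frac{y\,dy}{(1+y)^2},
$$
the first one with the help of the Minkowski inequality.
\hfill$\square$

\begin{Lemma}\label{L:mono}
Let $\mu$ be a copula. Let $\Gamma(x,y)$, $|\Gamma|\le1$, be the kernel of an operator $\mathbb{G}$ of rank at most $r$ in $L_2(\mu)$, and let $\mathbb{A}$ have the kernel $\Gamma(x,y)\I_{\{y_d<x_d\}}$. Then
$$
\frac{D(t',\mathbb{A})}{t'-1}\le\frac{D(t,\mathbb{A})+2r\log(t+1)}{t-1},\qquad1<t\le t' .
$$
\end{Lemma}

\textbf{Proof.} Put $\mathbb{B}=\mathbb{G}-\mathbb{A}$. The kernels of $\mathbb{A}$ and $\mathbb{B}^*$ vanish almost everywhere outside $\{y_d<x_d\}$. The trace of a power of $\mathbb{B}^*\mathbb{A}$ is a cyclic integral of these kernels, so it is zero. Hence $\det(1+z^2\mathbb{B}^*\mathbb{A})\equiv1$.

The entire function $f(z)=\det(1-z^2\mathbb{A}^*\mathbb{A})$ has only real zeros. Since $\mathbb{B}^*\mathbb{A}=\mathbb{G}^*\mathbb{A}-\mathbb{A}^*\mathbb{A}$, for non-real $z$ we have
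$$
1=f(z)\,\det\big(1+z^2\,\mathbb{G}^*\mathbb{A}(1-z^2\mathbb{A}^*\mathbb{A})^{-1}\big).
$$

Let ${\rm Im}\,z>1$ and $s\ge0$. Both numbers $|1\pm zs|$ are at least $s$, and one of them is at least $1$. So $|1-z^2s^2|\ge s$, and $\|\mathbb{A}(1-z^2\mathbb{A}^*\mathbb{A})^{-1}\|\le1$. As $\|\mathbb{G}\|\le1$ and ${\rm rank}\,\mathbb{G}\le r$, we obtain
$$
|f(z)|\ge(1+|z|^2)^{-r}\ge|z+i|^{-2r}.
$$

Thus $v(z)=\log|f(z)|+2r\log|z+i|$ is a nonnegative harmonic function in the half-plane ${\rm Im}\,z>1$. By its Poisson representation, $v(it)/(t-1)$ is nonincreasing for $t>1$. Since $v(it)=D(t,\mathbb{A})+2r\log(t+1)$, the lemma follows.
\hfill$\square$

\end{document}
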